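\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}

\title[Sinkhorn-rescaled random matrices via a median cut]
{Scaling limit of Sinkhorn-rescaled random matrices\\ via a median cut}
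\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, matrix scaling, Schr\"odinger bridge, cut norm, stability}
\subjclass[2020]{60B20, 49Q22}

\begin{abstract}
Duan, Lyu and Powell proved that a random matrix with independent
sub-exponential entries, rescaled to prescribed row and column sums, converges
at an explicit rate to a static Schr\"odinger bridge. We give a short proof of
this theorem. It rests on one deterministic inequality: a kernel that is close
to a bridge in cut norm moves little in $L^1$ when it is rescaled to margins
near those of the bridge. The inequality is proved by splitting the rows at the
median of their scaling factors. No bound on the random scaling factors is
needed. The argument also removes a logarithm and a square root from the rate,
two terms from the failure probability, and the hypothesis on the aspect ratio.
\end{abstract}

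\maketitle

\section{Introduction}

\subsection*{Matrix scaling and Schr\"odinger bridges}

A \emph{margin} is a pair $(\br,\bc)\in\R_{>0}^m\times\R_{>0}^n$ of vectors with
the same sum $N$. A nonnegative $m\times n$ matrix $\A$ is \emph{scalable} to
$(\br,\bc)$ if there are positive diagonal matrices $\D_1,\D_2$ for which
\[
  \A^{\br,\bc}:=\D_1\A\D_2
\]
has row sums $\br$ and column sums $\bc$. This is the matrix computed by
Sinkhorn's algorithm \cite{Sin64}. Its continuous counterpart is the
\emph{static Schr\"odinger bridge}: the coupling $\pi$ of two probability
measures $\mu_0,\mu_1$ that minimizes the relative entropy $\KL(\pi\Vert\cR)$
to a reference measure $\cR$. Under mild conditions it has the form
$d\pi=a(x)b(y)\,d\cR$, so it too is obtained by rescaling rows and columns.

\subsection*{Rescaled random matrices and their limit}

Let $\X$ have independent nonnegative entries and mean $\bL$. The main theorem
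of Duan, Lyu and Powell \cite[Thm.~2.16]{DLP26} answers the following question.
\begin{description}
\item[Q1] When the margins and the means converge, how fast does
$\X^{\br,\bc}$ approach the bridge determined by their limits?
\end{description}
Their proof first controls every random scaling factor, by a fixed-point
argument that depends on the mixing of a Markov chain on the rows. It then
compares $\bL^{\br,\bc}$ with the limit through two further stability theorems,
one for the reference measure and one for the margins.

\subsection*{A direct comparison with the limit}

Write the density of the limiting bridge as $W=a(x)b(y)\varphi(x,y)$. Regard
$\X$ and $\X^{\br,\bc}$ as step functions $\varphi_{\X}$ and $Q$ on the unit
square, and put $Y=a(x)b(y)\varphi_{\X}(x,y)$. The kernel $Y$ is linear in $\X$,
so Bernstein's inequality shows that it is close to $W$, both in cut norm and
against any fixed test function. Moreover, $Q$ is a rescaling of $Y$ whose
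margins are close to those of $W$. Apart from the existence of $\X^{\br,\bc}$,
this leaves a deterministic question.
\begin{description}
\item[Q2] If $Y$ is close to $W$ in cut norm, how far can $Y$ move when it is
rescaled to margins near those of $W$?
\end{description}
We answer Q2 with a linear bound, obtained by integrating two pointwise
inequalities. This one bound accounts for the noise, the error in the mean and
the error in the margins.

\subsection{Organization}
The results are stated in Section~\ref{sec:results} and compared with earlier
work in Section~\ref{sec:related}. Section~\ref{sec:stability} proves the
stability estimates. Section~\ref{sec:random} proves scalability and the
scaling limit.

\section{Statement of results}\label{sec:results}

\subsection{Overview of results}

Theorem~\ref{thm:cut} answers Q2, and Theorem~\ref{thm:main} is the scaling
limit. Remark~\ref{rem:compare} checks that it contains
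\cite[Thm.~2.16]{DLP26}. We quote two classical results, both of which are also
inputs to \cite{DLP26}: the product form of the bridge, and the scalar Bernstein
inequality. Everything else is proved here.

Proposition~\ref{prop:hellinger} is a supplement that plays no part in the proof
of the scaling limit. It recovers the Hellinger stability theorems of
\cite{DLP26} by another short argument. The results of that paper on the
potentials and on the spectrum are separate statements, which we do not address.

\subsection{Stability of rescaling}

For $F\in L^1([0,1]^2)$ we write $\int F$ for the integral over the square, and
\[
  r(F)(x):=\int_0^1F(x,y)\,dy,\qquad c(F)(y):=\int_0^1F(x,y)\,dx
\]
for the margins. We use the cut norm in the form
\[
  \|F\|_\square:=\sup_{|f_0|,|f_1|\le1}\Bigl|\int f_0(x)f_1(y)F(x,y)\Bigr|
  \;\le\;\|F\|_1 .
\]

\begin{theorem}[Stability in cut norm]\label{thm:cut}
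Let $W,Y,Q\in L^1([0,1]^2)$ be nonnegative. Suppose that
$W(x,y)\ge\theta\,c(W)(y)$ a.e.\ for some $\theta\in(0,1]$, and that
$Q(x,y)=a(x)b(y)Y(x,y)$ for some measurable $a,b:[0,1]\to(0,\infty)$. Then
\[
  \|Q-Y\|_1\le\frac{19}{\theta}
  \Bigl(\|Y-W\|_\square+\|r(Q)-r(W)\|_1+\|c(Q)-c(W)\|_1\Bigr).
\]
\end{theorem}

The lower bound is imposed on $W$ alone. The kernel $Y$ may be unbounded and may
vanish on most of the square, and no bound on $a$ or $b$ is assumed.

For densities $p,p'$ with respect to a common measure, let
$d_H(p,p'):=\|\sqrt p-\sqrt{p'}\|_2$. We apply $d_H$ and $\|\cdot\|_1$ to measures
through their densities.

\begin{prop}[Stability in Hellinger distance]\label{prop:hellinger}
For $i=0,1$, let $\mu_i$ and $\mu_i'$ be equivalent probability measures on a
Polish space. Let $d\cR=e^{-\kappa}d(\mu_0\otimes\mu_1)$ and
$d\cR'=e^{-\kappa'}d(\mu_0'\otimes\mu_1')$ be probability measures, with
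$\kappa,\kappa'$ bounded. The corresponding bridges satisfy
\[
  d_H(\pi,\pi')^2\le
  e^{\|\kappa^+\|_\infty+\|(\kappa')^+\|_\infty}\,d_H(\cR,\cR')^2
  +\frac{\|\kappa\|_\infty+\|\kappa'\|_\infty}{2}\sum_{i=0,1}\|\mu_i-\mu_i'\|_1 .
\]
\end{prop}

\subsection{Scaling limit of rescaled random matrices}

Given a margin $(\br,\bc)$ with sum $N$ and an $m\times n$ matrix $\A$, define
the step functions
\[
  \rho_{\br}(x):=\frac mN\,\br(\lceil mx\rceil),\qquad
  \rho_{\bc}(y):=\frac nN\,\bc(\lceil ny\rceil),\qquad
  \varphi_{\A}(x,y):=\frac{mn}N\,\A_{\lceil mx\rceil,\lceil ny\rceil}.
\]
Put $d:=m\vee n$ and $\|\A\|_1:=\sum_{i,j}|\A_{ij}|$. We consider a sequence of
margins $(\br_k,\bc_k)$ and $m_k\times n_k$ random matrices $\X_k$, and we often
omit the index $k$. The hypotheses below are those of \cite{DLP26}. The
constants $\sigma,R>0$, $\delta\in(0,1]$ and $K\ge0$ do not depend on $k$.

\begin{assumption}[Sub-exponential entries]\label{as:entries}
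The entries $\X_{ij}$ are independent and nonnegative, with means $\bL_{ij}>0$,
and $\E|\X_{ij}-\bL_{ij}|^q\le\frac{q!}2\sigma^2R^{q-2}$ for all integers $q\ge2$.
\end{assumption}

\begin{assumption}[Smooth margins and bounded cost]\label{as:cost}
For all $i$ and $j$,
\[
  \delta\le\frac{m\,\br(i)}N\le\frac1\delta,\qquad
  \delta\le\frac{n\,\bc(j)}N\le\frac1\delta,\qquad
  e^{-K}\le\frac{N^2\bL_{ij}}{\|\bL\|_1\,\br(i)\bc(j)}\le e^K .
\]
\end{assumption}

\begin{assumption}[Convergence of the data]\label{as:limit}
There are probability densities $\rho_0,\rho_1$ on $[0,1]$ and $\varphi$ on
$[0,1]^2$ such that
\[
  E_k:=\|\rho_{\br_k}-\rho_0\|_1+\|\rho_{\bc_k}-\rho_1\|_1
       +\|\varphi_{\bL_k}-\varphi\|_1\longrightarrow0 .
\]
\end{assumption}

The last assumption implies $\|\bL_k\|_1/N_k=\int\varphi_{\bL_k}\to1$. This is
only a normalization, since multiplying $(\br,\bc)$ by a constant changes none
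of $\rho_{\br}$, $\rho_{\bc}$ and $\varphi_{\X^{\br,\bc}}$.

\begin{theorem}[Scaling limit]\label{thm:main}
Suppose that Assumptions~\ref{as:entries}--\ref{as:limit} hold and that
\begin{equation}\label{eq:mass}
  d_k^{3/2}\sqrt{\log d_k}=o(\|\bL_k\|_1).
\end{equation}
Let $W$ be the density of the bridge with marginal densities $\rho_0,\rho_1$ and
reference density $\varphi$. Fix $D>0$, and put
\[
  \tau_k:=2d_k+D\log d_k,\qquad
  \zeta_k:=\frac{\sigma d_k\sqrt{2\tau_k}+R\tau_k}{\|\bL_k\|_1}.
\]
For all large $k$ and each $g\in L^\infty([0,1]^2)$, with probability at least
$1-2d_k^{-D}$ the matrix $\X_k$ is scalable to $(\br_k,\bc_k)$ and
\begin{equation}\label{eq:main}
  \Bigl|\int g\,\bigl(\varphi_{\X_k^{\br_k,\bc_k}}-W\bigr)\Bigr|
  \le\frac{40\,e^{7K}}{\delta}\,\|g\|_\infty\,(\zeta_k+E_k).
\end{equation}
\end{theorem}

\begin{remark}[The original statement]\label{rem:compare}
Theorem~2.16 of \cite{DLP26} assumes in addition that $m_k$ and $n_k$ are
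comparable. With $M_k:=\|\rho_{\br_k}-\rho_0\|_1+\|\rho_{\bc_k}-\rho_1\|_1$, it
bounds the left side of \eqref{eq:main}, as the dimensions grow, by
\begin{equation}\label{eq:original}
  O_{K,\delta,\|g\|_\infty,\sigma,R}\Bigl(
  \frac{d_k^{3/2}\sqrt{D\log d_k}}{\|\bL_k\|_1}+\sqrt{M_k}
  +d_H(\varphi_{\bL_k},\varphi)\Bigr).
\end{equation}
Its bound on the failure probability is $2d_k^{-D}$ plus two further positive
terms. To deduce \eqref{eq:original} from \eqref{eq:main}, note that $M_k\le4$,
and that for large $k$ we have $1\le D\log d_k\le d_k$ and
$\int\varphi_{\bL_k}\le2$. Hence
\[
  \zeta_k\le\frac{3(\sigma+R)\,d_k^{3/2}}{\|\bL_k\|_1},\qquad
  M_k\le2\sqrt{M_k},\qquad
  \|\varphi_{\bL_k}-\varphi\|_1\le3\,d_H(\varphi_{\bL_k},\varphi),
\]
where the last inequality is Cauchy--Schwarz. (If $d_k\ge2$ does not tend to
infinity, use $\tau_k\le(2+D)d_k$; the implied constant then also depends on the
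fixed number $D$.)
\end{remark}

\section{Background and related work}\label{sec:related}

\subsection{Scaling of random matrices}

Rescaling a random matrix by deterministic factors, and comparing the result
with its exact rescaling, is an idea of Landa \cite{Lan22}, who treated entries
bounded above and away from zero. It is also the starting point of
\cite{DLP26}, which contains the only earlier proof of the scaling limit that we
know. We keep this idea, but take the factors from the limiting bridge. The two
proofs then differ in three ways.

(1) \emph{Random scaling factors.} In \cite[Thms.~2.5 and 2.11]{DLP26} these are
bounded uniformly. That takes a linearization of the scaling equations, a
minorization estimate for a Markov chain, a contraction argument, and a
sub-Weibull tail bound for the inner products of rows. None of these steps is
used here. The tail bound is also the source of the term $m^2e^{-c\Phi_{\bL}}$ in
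the failure probability of \cite{DLP26}, where
$\Phi_{\bL}\le n\,(\min_{i,j}\bL_{ij}/\sigma)^4$. For $n\times n$ Bernoulli matrices
with mean $n^{-1/3}$ and $\sigma=R=1$, this term exceeds $1$ for large $n$,
whereas Theorem~\ref{thm:main} still gives convergence.

(2) \emph{Deterministic limit.} In \cite[Thms.~2.1--2.3 and 2.15]{DLP26}, the
convergence of $\bL^{\br,\bc}$ is derived from the implicit function theorem in
$L^\infty$, using an invertibility theorem of Carlier and Laborde \cite{CL20}.
Here $\bL^{\br,\bc}$ does not appear.

(3) \emph{Existence of the rescaling.} In \cite{DLP26} this comes from the
contraction argument. We use a union bound over zero blocks.

Uniform control of the scaling factors is a stronger kind of information than
Theorem~\ref{thm:cut} provides. It has been obtained from spectral gaps by Kwok,
Lau and Ramachandran \cite{KLR19} and by He \cite{He26}, and for matrices with
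independent columns by Tran \cite{Tra26}. Limit theorems for the different model
in which the matrix is conditioned on its margins appear in \cite{LM24,DLP26b}.

\subsection{Level sets, cuts and zero blocks}

The proof of \cite[Thm.~2.2]{DLP26}, following Lyu and Mukherjee \cite{LM24},
pairs the change in the margins with the logarithms of the scaling factors. We
use that pairing for Proposition~\ref{prop:hellinger}. For Theorem~\ref{thm:cut}
we replace the logarithms by their signs, after centering at a median. Centering
at a median is familiar from proofs of Cheeger's inequality. Level sets of
scaling factors were used by Rudelson, Samorodnitsky and Zeitouni \cite{RSZ16}
and in \cite{He26}, in arguments that pass through a sequence of thresholds; we
need only one. Pukelsheim \cite{Puk14} analyzes Sinkhorn's algorithm through the
$L^1$ error of the margins, and Eckstein and Nutz \cite{EN22} give other
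quantitative stability bounds for bridges. For the cut norm see Frieze and
Kannan \cite{FK99}. Estimating it by a union bound over sign vectors is standard.

The description of scalability by zero blocks is classical \cite{MS69}, as is the
approach to it through convex minimization \cite{RS89}. We include a proof of the
direction we need. A union bound over zero blocks occurs in
\cite[Lem.~5.2]{DLP26}, where it requires zero entries to be unlikely. We avoid
that restriction by grouping the blocks by size, as Erd\H{o}s and R\'enyi
\cite{ER64} did for perfect matchings.

\section{Proofs of the stability estimates}\label{sec:stability}

\subsection{Preliminaries}

We use the following standard description of the bridge; see
\cite[Thm.~2.1]{Nut21}, and also \cite{Csi75,RT93}.

\begin{theorem}[Product form]\label{thm:product}
Let $\mu_0,\mu_1$ be probability measures on Polish spaces, and let
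$d\cR=e^{-\kappa}d(\mu_0\otimes\mu_1)$ be a probability measure with $\kappa$
bounded. The bridge $\pi$ exists and is unique, and $d\pi=w\,d\cR$ with
$w(x,y)=a(x)b(y)$ for some measurable functions $a,b$ with values in $(0,\infty)$.
\end{theorem}

The usual bounds on $w$ follow at once. Suppose $|\kappa|\le K$, and put
$\bar a:=\int a\,d\mu_0$ and $\bar b:=\int b\,d\mu_1$. The first marginal
constraint reads $a(x)\int b(y)e^{-\kappa(x,y)}d\mu_1(y)=1$, and the second is
symmetric. Thus $\bar a$ and $\bar b$ are finite, and almost everywhere
\begin{equation}\label{eq:factors}
  a\bar b,\ \ \bar ab,\ \ \bar a\bar b\ \in\
  \bigl[e^{-K},\,e^{\|\kappa^+\|_\infty}\bigr],
  \qquad\text{so}\qquad
  w=\frac{(a\bar b)(\bar ab)}{\bar a\bar b}\in\bigl[e^{-3K},e^{3K}\bigr].
\end{equation}
Here the bound on $\bar a\bar b$ comes from integrating the bound on $a\bar b$.

\subsection{Stability in cut norm}

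\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cut}}]
Let $\eps$ be the sum of the three norms on the right side. If $|f|\le1$ and $f$
depends on only one of the two variables, then
\begin{equation}\label{eq:onevar}
  \Bigl|\int f\,(Q-W)\Bigr|+\Bigl|\int f\,(Y-W)\Bigr|\le\eps .
\end{equation}

Replacing $(a,b)$ by $(a/\lambda,\lambda b)$ for a suitable $\lambda>0$, we may
assume that $1$ is a median of $a$. Let $s=s(x)\in\{\pm1\}$ be the sign of
$a(x)-1$, with the set $\{a=1\}$ divided between the two signs so that
$\int_0^1s\,dx=0$. Put $\psi(z):=(z-1)/(z+1)$, and write $\psi(b)=t\beta$ with
$t=t(y)\in\{\pm1\}$ and $\beta=\beta(y)\in[0,1]$.

Since $\psi$ is increasing on $(0,\infty)$, we have $s\,\psi(ab)\ge s\,\psi(b)$.
Since $Q-Y=\psi(ab)(Q+Y)$, it follows that
\[
  s\,(Q-Y)\ge st\,\beta\,(Q+Y).
\]
This has two consequences:
\begin{align}
  (1+st)\,\beta\,Y&\le(s+t)(Q-Y),\label{eq:first}\\
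  |Q-Y|&\le s\,(Q-Y)+2\beta\,(Q+Y).\label{eq:second}
\end{align}
For \eqref{eq:first}, multiply by $1+st\ge0$ and use $s^2=t^2=1$ and $Q\ge0$. For
\eqref{eq:second}, note that the negative part of $s\,(Q-Y)$ is at most
$\beta\,(Q+Y)$.

The function $(1+st)\beta=\beta(y)+s(x)\cdot t(y)\beta(y)$ is nonnegative, and its
integral in $x$ is $\beta(y)$. It is also a sum of two of the test functions that
define the cut norm. Using in turn the lower bound on $W$, the cut norm,
\eqref{eq:first} and \eqref{eq:onevar}, we get
\[
  \theta\int\beta W\le\int(1+st)\beta W\le\int(1+st)\beta Y+2\eps
  \le\int(s+t)(Q-Y)+2\eps\le4\eps .
\]
Now integrate \eqref{eq:second}, and apply \eqref{eq:onevar} with $f=s$ and with
$f=\beta$:
\[
  \|Q-Y\|_1\le\eps+2\Bigl(\eps+2\int\beta W\Bigr)
  \le3\eps+\frac{16\eps}\theta\le\frac{19\eps}\theta.\qedhere
\]
\end{proof}

\subsection{Stability in Hellinger distance}

This subsection is not used in Section~\ref{sec:random}.

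\begin{proof}[\textbf{Proof of Proposition~\ref{prop:hellinger}}]
All densities and integrals are taken with respect to $\mu_0\otimes\mu_1$. Let
$p,p'$ be the densities of $\cR,\cR'$. Let $W=wp$ and $W'=w'p'$ be those of
$\pi,\pi'$, and put $h:=\frac12\log(w/w')$. The inequalities $e^{\pm h}\ge1\pm h$
give
\begin{equation}\label{eq:hell}
\begin{split}
  \sqrt{ww'}\,\bigl(\sqrt p-\sqrt{p'}\bigr)^2
  &=e^{-h}W+e^hW'-2\sqrt{WW'}\\
  &\ge\bigl(\sqrt W-\sqrt{W'}\bigr)^2-h\,(W-W').
\end{split}
\end{equation}
Since $\log w$ is a bounded function of $x$ plus a bounded function of $y$,
Jensen's inequality yields
$\log(\bar a\bar b)\ge\int\log w=\int W\log w=\KL(\pi\Vert\cR)\ge0$. By
\eqref{eq:factors}, therefore, $w\le e^{2\|\kappa^+\|_\infty}$, and likewise for
$w'$. Also by \eqref{eq:factors}, $h$ is a constant plus $h_0(x)+h_1(y)$ with
$|h_i|\le\frac12(\|\kappa\|_\infty+\|\kappa'\|_\infty)$, and
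$\int h\,(W-W')\le\sum_i\|h_i\|_\infty\|\mu_i-\mu_i'\|_1$. Integrating
\eqref{eq:hell} finishes the proof.
\end{proof}

\section{Proofs for rescaled random matrices}\label{sec:random}

Under Assumption~\ref{as:entries}, Bernstein's inequality
\cite[Thm.~2.10]{BLM13} says the following. If $G_{ij}\in[-1,1]$ are
deterministic and at most $p$ of them are nonzero, then for every $\tau>0$,
\begin{equation}\label{eq:bernstein}
  \PP\Bigl(\sum_{i,j}G_{ij}(\X_{ij}-\bL_{ij})\ge\sigma\sqrt{2p\tau}+R\tau\Bigr)
  \le e^{-\tau}.
\end{equation}

\subsection{Proof of scalability}

Write $\br(I):=\sum_{i\in I}\br(i)$ and $\bc(J):=\sum_{j\in J}\bc(j)$. Call a
nonempty block $I\times J\subseteq[m]\times[n]$ \emph{large} if
$\br(I)+\bc(J)\ge N$.

\begin{lemma}[cf.\ \cite{MS69,RS89}]\label{lem:criterion}
A nonnegative matrix $\A$ that vanishes identically on no large block is
scalable to $(\br,\bc)$.
\end{lemma}

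\begin{proof}
We may take $N=1$. It suffices to show that
\[
  F(u,v):=\log\sum_{i,j}\A_{ij}e^{u_i-v_j}-\sum_i\br(i)u_i+\sum_j\bc(j)v_j
\]
attains its minimum, because $\nabla F=0$ says that $(\A_{ij}e^{u_i-v_j})$,
divided by its sum, has margin $(\br,\bc)$. Adding a constant to $u$, or to $v$,
does not change $F$. We may thus restrict to the closed set on which
$\max\{u_i-v_j:\A_{ij}>0\}=0$ and the smallest coordinate of $(u,v)$ is $0$. On
this set the logarithmic term is bounded below.

Let $L$ be the largest coordinate. For $0\le z<L$, put $I_z:=\{i:u_i>z\}$ and
$J_z:=\{j:v_j\le z\}$. Then $\A$ vanishes on $I_z\times J_z$, so
$\br(I_z)+\bc(J_z)<1$ if both sets are nonempty. If one is empty, the same
inequality holds: the other is a proper subset, since $0$ and $L$ both occur as
coordinates. As there are finitely many pairs of sets,
$\br(I_z)+\bc(J_z)\le1-\eta$ for some $\eta>0$ independent of $u,v,z$. Hence
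\[
  \sum_j\bc(j)v_j-\sum_i\br(i)u_i
  =\int_0^L\bigl(1-\bc(J_z)-\br(I_z)\bigr)\,dz\ge\eta L .
\]
So $F\to\infty$ as $L\to\infty$, and the minimum is attained.
\end{proof}

\begin{lemma}\label{lem:scalable}
Let Assumptions~\ref{as:entries} and \ref{as:cost} hold, let $D>0$, and put
$\xi:=\log(6d^{D+1})$. If
\begin{equation}\label{eq:scalable}
  H:=\frac{\delta e^{-K}\|\bL\|_1}{4d}\ge\sigma\sqrt{2d\xi}+R\xi,
\end{equation}
then $\X$ is scalable to $(\br,\bc)$ with probability at least $1-d^{-D}$.
\end{lemma}

\begin{proof}
A large block has $\bc(J)\ge N/2$ or $\br(I)\ge N/2$. Consider one of the first
kind, and put $\ell:=|I|+|J^c|\ge1$. We have $\bc(J^c)\le\br(I)$, and every
coordinate of $\br$ and $\bc$ is at least $\delta N/d$. Thus
$2\,\br(I)\ge\ell\delta N/d$, and
\[
  \sum_{(i,j)\in I\times J}\bL_{ij}
  \ge e^{-K}\|\bL\|_1\frac{\br(I)\bc(J)}{N^2}\ge\ell H .
\]
Apply \eqref{eq:bernstein} with $G=-\mathbf 1_{I\times J}$, $p=\ell d$ and
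$\tau=\ell\xi$. By \eqref{eq:scalable} the threshold there is at most $\ell H$, so
$\X$ vanishes on $I\times J$ with probability at most $e^{-\ell\xi}$. At most
$\binom{m+n}{\ell}\le(2d)^\ell$ blocks have a given value of $\ell$. Blocks of the
second kind are handled by transposing. By Lemma~\ref{lem:criterion}, the
probability that $\X$ is not scalable is at most
\[
  2\sum_{\ell\ge1}\bigl(2de^{-\xi}\bigr)^\ell
  =2\sum_{\ell\ge1}\bigl(d^{-D}/3\bigr)^\ell\le d^{-D}.\qedhere
\]
\end{proof}

\subsection{Proof of the scaling limit}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We may assume $\|g\|_\infty=1$. We may also assume $d\ge2$, since the probability
bound is empty for $d=1$. Then $\xi\le(D+4)\log d$, so \eqref{eq:mass} implies
\eqref{eq:scalable} for large $k$. Take $k$ so large that also $N\ge\|\bL\|_1/2$.

\smallskip
\textbf{Step 1: The limit.}
Let $k\to\infty$ in Assumption~\ref{as:cost} along a subsequence on which the
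step functions converge a.e. Since $\|\bL_k\|_1/N_k\to1$, we get $\rho_0,\rho_1\ge\delta$
and $e^{-K}\le\varphi(x,y)/(\rho_0(x)\rho_1(y))\le e^K$ a.e. By
Theorem~\ref{thm:product} and \eqref{eq:factors}, $W=w\varphi$ with
$w=a(x)b(y)\in[e^{-3K},e^{3K}]$. The margins of $W$ are $\rho_0$ and $\rho_1$, so
\[
  W(x,y)\ge e^{-4K}\rho_0(x)\rho_1(y)\ge\theta\,c(W)(y),
  \qquad\theta:=\delta e^{-4K}.
\]

\textbf{Step 2: The noise.}
Put $Z:=\varphi_{\X}-\varphi_{\bL}$. For a deterministic function $G$ with
$|G|\le1$ we have $\int GZ=N^{-1}\sum_{i,j}G_{ij}(\X_{ij}-\bL_{ij})$, where $G_{ij}$
is the average of $G$ over the cell $(i,j)$. By \eqref{eq:bernstein} with $p=d^2$,
\[
  \PP\Bigl(\int GZ>2\zeta_k\Bigr)\le e^{-\tau_k}.
\]
By bilinearity, $\|Z\|_\square$ is the maximum of $\int GZ$ over the at most $4^d$
products $G=f_0(x)f_1(y)$ of $\pm1$-valued step functions on the grid. Take a
union bound over these and the two functions $G=\pm e^{-3K}gw$. Outside an event
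of probability at most $(4^d+2)e^{-\tau_k}\le d^{-D}$, we obtain
\begin{equation}\label{eq:noise}
  \|Z\|_\square\le2\zeta_k,\qquad\Bigl|\int gwZ\Bigr|\le2e^{3K}\zeta_k .
\end{equation}

\textbf{Step 3: Rescaling.}
By Lemma~\ref{lem:scalable} and Step~2, with probability at least $1-2d^{-D}$ the
matrix $\X$ is scalable and \eqref{eq:noise} holds. On this event put
$Y:=w\varphi_{\X}$ and $Q:=\varphi_{\X^{\br,\bc}}$. We have
$Y-W=wZ+w(\varphi_{\bL}-\varphi)$. Because $w$ is a product,
$\|wZ\|_\square\le\|a\|_\infty\|b\|_\infty\|Z\|_\square\le e^{3K}\|Z\|_\square$.
Therefore
\begin{equation}\label{eq:YW}
  \max\Bigl\{\|Y-W\|_\square,\ \Bigl|\int g\,(Y-W)\Bigr|\Bigr\}
  \le e^{3K}\bigl(2\zeta_k+\|\varphi_{\bL}-\varphi\|_1\bigr).
\end{equation}
The kernel $Q$ equals $Y$ times a positive function of $x$ and a positive
function of $y$, and its margins are $\rho_{\br}$ and $\rho_{\bc}$.
Theorem~\ref{thm:cut} and \eqref{eq:YW} now give
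\[
  \Bigl|\int g\,(Q-W)\Bigr|\le\|Q-Y\|_1+\Bigl|\int g\,(Y-W)\Bigr|
  \le\Bigl(\frac{19}\theta+1\Bigr)e^{3K}(2\zeta_k+E_k).
\]
The right side is at most $40\,\delta^{-1}e^{7K}(\zeta_k+E_k)$, which proves
\eqref{eq:main}.
\end{proof}

\end{document}
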